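\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Sy{\mathcal S}
\newcommand\U{\mathcal U}
\newcommand\SL{\mathrm{SL}}
\newcommand\vol{\operatorname{vol}}

\begin{document}
\title{Badly approximable flat tori with non-Poissonian level spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The fine distribution of the energy levels of an integrable system is a classical subject of mathematical physics, and its simplest instances are problems of number theory. This article deals with flat tori $\R^d/\Gamma$. Their Laplace eigenvalues are the numbers $4\pi^2x^TQx$, $x\in\Z^d$, where $Q$ is a Gram matrix of the lattice dual to $\Gamma$.

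Berry and Tabor \cite{BT} conjectured that the suitably rescaled levels of a generic integrable system behave like a Poisson process. In particular, the gaps between consecutive levels should be exponentially distributed. Rational forms $Q$ are obvious exceptions, and part of the problem is to say which forms are generic.

Most rigorous results concern the pair correlation. Sarnak \cite{Sa} proved that it is Poissonian for almost every torus of dimension $2$, although this fails for a residual set of tori. VanderKam \cite{V1,V2} obtained almost everywhere results in dimension $d\geq4$. The passage to individual tori has relied on Diophantine conditions. Eskin, Margulis and Mozes \cite{EMM} showed that in dimension $2$ the pair correlation is Poissonian as soon as the coefficients of $Q$ are of finite Diophantine type. Kim, Marklof and Welsh \cite{KMW} recently treated rectangular tori of dimension $3$ under Diophantine conditions on the side lengths. For the square torus with a magnetic flux, Marklof \cite{Ma} proved in every dimension that a bound on the type of the flux is sufficient, and his bound allows all badly approximable fluxes.

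These works leave open whether the theorem of Eskin, Margulis and Mozes has an analogue in every dimension: does some bound on the Diophantine type of the coefficients of $Q$ guarantee Poisson statistics? The classical counterexamples are very close to rational forms, so a good enough bound on the type excludes them.

We show that the answer is negative in every dimension $d\geq6$. There are tori for which $Q$ and $Q^{-1}$ are both badly approximable, which is the strongest possible condition of this kind, and whose gap distribution tends to the Dirac mass at $0$ along a subsequence. Their pair correlation is unbounded. Such forms are dense, and they make up a set of Hausdorff dimension at least $(d-3)(d-4)/2$.

The obstruction comes from forms which are rational only along a subspace. Suppose that $Q=Q_0+B$, where $Q_0$ is rational and the kernel of $B$ contains a sublattice of rank $4$. On each coset of this sublattice, the values of $Q$ lie in an arithmetic progression, so that almost all large eigenvalues have high multiplicity. We prove that a badly approximable form can be close enough to such forms, at infinitely many scales, to inherit their clusters.

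As in the constructions of ubiquity theory \cite{BV,Dav}, we alternate between a step in the ambient space and a step inside a thin target. Bad approximability is preserved inside the target by the method of Peres and Schlag \cite{PS}, the linear forms being sorted by the size of their gradient as in \cite{Be}. The targets are produced by the nondivergence theorem of Kleinbock and Margulis \cite{KM98}, whose hypothesis is checked with the submodularity argument of Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS}.

\section{Definitions and main statements}

The following notation is used throughout. We fix $d\geq 6$ and put
$$n=\frac{d(d+1)}2,\qquad m=d-4,\qquad p=\frac{m(m+1)}2 .$$
Thus $n\geq21$ and $p\geq3$.

The $n$-dimensional space $\Sy$ of real symmetric $d\times d$ matrices carries the scalar product $\langle S,S'\rangle=\operatorname{tr}(SS')$ and the associated norm $\|\cdot\|$. Balls $B(Q,r)$ are closed. The lattice of integer matrices in $\Sy$ is denoted by $\Sy_\Z$, and the cone of positive definite matrices by $\mathcal P$. We write $Q[x]=x^TQx$. The symbols $\mathcal H^s$ and $\dim_H$ stand for Hausdorff measure and dimension.

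\subsection{Spectral statistics}

Let $Q\in\mathcal P$. List the values $Q[x]$, $x\in\Z^d\setminus\{0\}$, as $\lambda_1\leq\lambda_2\leq\cdots$, each pair $\pm x$ being counted once. The rescaled levels
$$\xi_j=\tfrac12\vol\{x\in\R^d:Q[x]\leq1\}\,\lambda_j^{d/2}$$
satisfy $\xi_j\sim j$.

\begin{definition}
For $a>0$, the \emph{gap distribution} and the \emph{pair correlation} of $Q$ are
\begin{align*}
P_N(a)&=\frac1N\#\{j<N:\ \xi_{j+1}-\xi_j\leq a\},\\
C_N(a)&=\frac1N\#\{j<k\leq N:\ \xi_k-\xi_j\leq a\}.
\end{align*}
They are called \emph{Poissonian} if $P_N(a)\to1-e^{-a}$, respectively $C_N(a)\to a$, for every $a>0$.
\end{definition}

\begin{definition}\label{defcl}
Put $\beta=1/(42d)$. The form $Q$ is \emph{clustered at $N$} if $\xi_1,\dots,\xi_N$ can be covered by at most $N^{1-\beta}$ intervals of length $N^{-\beta}$.
\end{definition}

\subsection{Badly approximable forms and the main theorem}

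The numbers $\langle Q,S\rangle$, $S\in\Sy_\Z$, are the integer linear combinations of the $n$ coefficients of the polynomial $Q[x]$.

\begin{definition}
A form $Q$ is \emph{of type $\kappa$} if
$$\inf\big\{\|S\|^{\kappa}\,|\langle Q,S\rangle|:\ S\in\Sy_\Z\setminus\{0\}\big\}>0 .$$
It is \emph{badly approximable} if it is of type $n-1$.
\end{definition}

By Dirichlet's theorem no form has a type smaller than $n-1$, and almost every form is of type $\kappa$ for all $\kappa>n-1$. By Khintchine's transference principle, $Q$ is badly approximable exactly when the ratios of its other coefficients to the first one form a badly approximable vector of $\R^{n-1}$.

\begin{theorem}\label{main}
Let $d\geq6$. Let $\mathcal E$ be the set of $Q\in\mathcal P$ such that $Q$ and $Q^{-1}$ are badly approximable and $Q$ is clustered at infinitely many $N$. Then, for every non-empty open set $O\subset\mathcal P$,
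$$\dim_H(\mathcal E\cap O)\geq\frac{(d-3)(d-4)}2 .$$
\end{theorem}

\begin{corollary}\label{cor}
For every $Q\in\mathcal E$ there is a sequence $N_k\to\infty$ such that, for every $a>0$,
$$P_{N_k}(a)\to1\qquad\text{and}\qquad C_{N_k}(a)\to+\infty .$$
In particular, when $d\geq6$, no bound on the types of $Q$ and $Q^{-1}$ implies that the gap distribution, or the pair correlation, is Poissonian.
\end{corollary}

\begin{remark}
(1) The matrix $Q^{-1}$ is a Gram matrix of $\Gamma$. So it does not matter whether the Diophantine condition is imposed on the lattice or on its dual.

(2) Badly approximable forms have Lebesgue measure zero, and the theorem does not contradict the Berry--Tabor conjecture for almost every torus. Nor does it rule out sufficient conditions involving polynomials of higher degree in the coefficients: the forms constructed below are very close to rational determinantal varieties.

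(3) The proof does not cover the dimensions $3$, $4$ and $5$.
\end{remark}

\subsection{Rational subspaces in general position}

For a $4$-dimensional subspace $K\subset\R^d$, let
$$V_K=\{B\in\Sy:\ BK=0\}.$$
This space has dimension $p$. The orthogonal projection of $\Sy$ onto $V_K$ is $\pi_K(S)=PSP$, where $P$ is the orthogonal projection of $\R^d$ onto $K^\perp$.

For $g\in\SL_d(\R)$, put $K(g)=g^{-1}(\R^4\times\{0\})$. Fix, depending only on $d$, a relatively compact open neighbourhood $\Omega$ of the identity which injects into $\SL_d(\R)/\SL_d(\Z)$. Let $\mathbb P$ be the normalised Haar measure on $\Omega$. The last $m$ rows of $g$ form a basis of $K(g)^\perp$. Hence, uniformly for $g\in\Omega$,
\begin{equation}\label{block}
\|\pi_{K(g)}(S)\|\asymp\|\text{lower right $m\times m$ block of }gSg^T\| .
\end{equation}

The targets of the construction are provided by the next statement, where
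$$A=\frac{n+1}p-1 .$$

\begin{proposition}\label{planes}
There is $\rho=\rho(d)>0$ with the following property. Let $\Omega'\subset\Omega$ be open, with $\mathbb P(\Omega')\geq1/2$. For every large enough $D$, there is $g\in\Omega'$ such that $K=K(g)$ satisfies:
\begin{enumerate}
\item[(i)] $K$ contains four linearly independent integer vectors of length at most $D/\rho$;
\item[(ii)] $\|\pi_K(S)\|\geq\rho\|S\|^{-A}$ for every $S\in\Sy_\Z$ with $0<\|S\|\leq D^{5/8}$.
\end{enumerate}
\end{proposition}

Theorem \ref{main} and Corollary \ref{cor} are deduced from Proposition \ref{planes} in Section \ref{secmain}. The proposition itself is established in Section \ref{secplanes}.

\section{Proof of Theorem \ref{main}}\label{secmain}

Fix a closed ball $\U\subset O$. In this section, the constants $C$ and those implied by $\ll$ and $\asymp$ depend only on $d$ and $\U$, unless a subscript indicates otherwise. The letter $\sigma$ denotes $1$ or $-1$. Both maps $Q\mapsto Q^\sigma$ are bi-Lipschitz on $\U$.

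\subsection{Preliminary facts}

The first lemma produces the clusters.

\begin{lemma}\label{cluster}
Let $D$ be large and let $K$ satisfy item (i) of Proposition \ref{planes}. Let $Q_0,Q\in\U$. Assume that $qQ_0\in\Sy_\Z$ for an integer $1\leq q\leq D^{1/20}$, and that
$$\operatorname{dist}(Q,\,Q_0+V_K)\leq2D^{-3n/5}.$$
Then $Q$ is clustered at some $N\asymp D^{41d/20}$.
\end{lemma}

\begin{proof}
Put $R=D^{41/20}$, and let $N\asymp R^d$ be the number of $j$ with $\lambda_j\leq R^2$. Write $Q=Q_0+B+E$ with $B\in V_K$ and $\|E\|\leq2D^{-3n/5}$. Let $\Lambda=K\cap\Z^d$.

A coset of $\Lambda$ in $\Z^d$ which meets the ellipsoid $\{Q[x]\leq R^2\}$ has $\gg(R/D)^4$ points of length at most $CR$. So there are $\ll R^{d-4}D^4$ such cosets. On each of them $B[x]$ is constant. Moreover, $Q_0[x]$ takes $\ll qR^2$ values at the integer points of the ellipsoid. The number of values taken there by $Q_0+B$ is therefore
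$$\ll qR^{d-2}D^4\leq R^dD^{-1/20}\ll N^{1-1/(41d)}.$$

In the ellipsoid one has $|E[x]|\ll R^2D^{-3n/5}$, and the rescaling $\lambda_j\mapsto\xi_j$ multiplies distances by $\ll R^{d-2}$. So the levels attached to one value of $Q_0+B$ lie in an interval of length
$$\ll R^dD^{-3n/5}=D^{\,d\left(\frac{41}{20}-\frac{3(d+1)}{10}\right)}\leq D^{-d/20}\ll N^{-1/41},$$
because $d\geq6$. Since $\beta<1/(41d)$, the lemma follows.
\end{proof}

Bad approximability will be followed scale by scale, as in Dani's correspondence \cite{Dani}. For an integer $i\geq1$, put $r_i=2^{-ni}$ and
$$\|S\|_{i,Q}=\max\big(2^{-i}\|S\|,\ 2^{(n-1)i}|\langle Q,S\rangle|\big),\qquad
\delta_i(Q)=\min_{\sigma}\ \min_{S\in\Sy_\Z\setminus\{0\}}\|S\|_{i,Q^\sigma}.$$
We also put $r_0=1$. Each function $\delta_i$ is positive and continuous on $\U$.

\begin{lemma}\label{norms}
Let $Q,Q'\in\U$.
\begin{enumerate}
\item One has $\delta_{i+1}(Q)\geq\delta_i(Q)/2$. If $\|Q-Q'\|\ll r_i$, then $\delta_i(Q')\asymp\delta_i(Q)$.
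\item If $\inf_i\delta_i(Q)>0$, then $Q$ and $Q^{-1}$ are badly approximable.
\item Assume that $\delta_j(Q)\geq\delta$, where $0<\delta\leq1$. If a symmetric convex body $\mathcal C\subset\Sy$ contains $\{\|S\|_{j,Q^\sigma}\leq y\}$, then
$$\#(\mathcal C\cap\Sy_\Z)\ll(1+\delta^{-n}/y)^n\vol(\mathcal C).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear from the definition. For (2), let $\delta$ be the infimum. Given $S\in\Sy_\Z\setminus\{0\}$, take the least $i\geq 1$ with $2^{-i}\|S\|<\delta$. Then $|\langle Q^\sigma,S\rangle|\geq\delta2^{-(n-1)i}\gg_\delta\|S\|^{1-n}$.

For (3), the unit ball of $\|\cdot\|_{j,Q^\sigma}$ has volume $\asymp1$. By Minkowski's second theorem, its last successive minimum is $\ll\delta^{-n}$. So the dilate $\mathcal C'$ of $\mathcal C$ by a factor $C(1+\delta^{-n}/y)$ contains $n$ independent points of $\Sy_\Z$. Then $n\mathcal C'$ contains a fundamental domain of $\Sy_\Z$, and $\#(\mathcal C'\cap\Sy_\Z)\ll\vol((n+1)\mathcal C')$.
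\end{proof}

Given $Q_0\in\U$ and a $4$-dimensional subspace $K$, put
$$K_1=K,\qquad K_{-1}=Q_0K,\qquad h_\sigma(S)=\|\pi_{K_\sigma}(S)\| .$$
Since $K_{-1}^\perp=Q_0^{-1}K^\perp$, one has
\begin{equation}\label{dual}
h_{-1}(S)\asymp h_1(Q_0^{-1}SQ_0^{-1}).
\end{equation}

\begin{lemma}\label{slab}
Let $S\in\Sy\setminus\{0\}$.
\begin{enumerate}
\item Let $J\subset(Q_0+V_K)\cap\U$ be a $p$-dimensional cube of side $r$. The oscillation of $Q\mapsto\langle Q^\sigma,S\rangle$ on $J$ is $\ll h_\sigma(S)r$. The proportion of $J$ on which $|\langle Q^\sigma,S\rangle|\leq y$ is $\ll y/(h_\sigma(S)r)$.
\item The same holds for an $n$-dimensional ball $J\subset\U$ of radius $r$, with $\|S\|$ in place of $h_\sigma(S)$.
\item If $K=K(g)$, then for every $x>0$,
$$\int_\Omega\min\Big(1,\frac{x\|S\|}{h_\sigma(S)}\Big)\,d\mathbb P(g)\ll x^{1-\frac1{4n}} .$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ and $Q_0$ agree on $K$, their inverses agree on $Q_0K$. So $Q\mapsto Q^\sigma$ is a bi-Lipschitz map from $J$ into the $p$-dimensional affine space $Q_0^\sigma+V_{K_\sigma}$. On this space, $\langle\cdot,S\rangle$ is an affine function whose gradient has length $h_\sigma(S)$. This proves (1), and (2) is proved in the same way.

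For (3), we may assume by \eqref{dual} that $\sigma=1$. The last two rows $v,w$ of $g$ have a bounded joint density with bounded support, and $h_1(S)\gg|vSw^T|$ by \eqref{block}. Integrating first in $v$ gives, for $0<y\leq1$,
$$\mathbb P\big(h_1(S)\leq y\|S\|\big)\ll\int_\Omega\min\Big(1,\frac{y\|S\|}{|Sw^T|}\Big)d\mathbb P\ll y\log\frac2y .$$
The integral in (3) is therefore $\ll x\log^2(2/x)$ if $x\leq1$. It is at most $1$ otherwise.
\end{proof}

From now on we fix $0<s<p$ and assume, for a contradiction, that
\begin{equation}\label{null}
\mathcal H^s(\mathcal E\cap O)=0 .
\end{equation}
For each $k\geq1$, cover $\mathcal E\cap O$ by balls whose radii $r$ satisfy $\sum r^s\leq4^{-k}$, and place a mass $2^kr^s$ at the centre of each ball. The sum of all these masses is a finite measure $\nu$ on $\Sy$, and
\begin{equation}\label{dens}
\limsup_{r\to0}\frac{\nu(B(Q,r))}{r^s}=+\infty\qquad\text{for every }Q\in\mathcal E\cap O .
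\end{equation}
We shall construct a point of $\mathcal E\cap\U$ at which \eqref{dens} fails.

Put $\nu_i(Q)=\nu(B(Q,r_{i-1}))$. This function is upper semicontinuous. Let $J$ be an $e$-dimensional cube of side $r_j$, or an $e$-dimensional ball of radius $r_j$. Let $Q_1\in J$ and $i>j$. All the balls $B(Q,r_{i-1})$, $Q\in J$, lie in $B(Q_1,r_{j-1})$. So Fubini's theorem gives
\begin{equation}\label{fubini}
\text{mean of }\nu_i\text{ over }J\ \ll\ (r_i/r_j)^e\,\nu_j(Q_1).
\end{equation}

\subsection{Construction of the form}

Two parameters are needed. The first is a constant $c_0\in(0,1/2]$, which depends only on $d$ and $\U$ and is chosen in Step 1. The second is a large integer $\ell$, which depends also on $s$ and is chosen in Step 2. We put $c=2^{-\ell/n}$ and assume that $c\leq c_0/2$.

\begin{definition}
A form $Q\in\U$ is \emph{$i$-regular} if
$$\delta_i(Q)\geq c\qquad\text{and}\qquad\nu_i(Q)\leq r_i^s .$$
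We call $(Q,i)$ a \emph{starting pair} if $Q$ has rational entries, $B(Q,r_{i-1})\subset\U$, and
$$\delta_i(Q)>c_0\qquad\text{and}\qquad\nu_i(Q)<r_{i+\ell}^s .$$
\end{definition}

\subsubsection*{Step 1: moving in the whole space}

In a bounded number of scales, one can return to a starting pair.

\begin{lemma}\label{reset}
If $c_0$ is small enough, then for all $0<\delta\leq1$ and $M>0$ there is an integer $t\geq1$, depending only on $\delta,M,\ell,s,d$ and $\U$, with the following property. If $B(Q_1,r_{j-1})\subset\U$, $\delta_j(Q_1)\geq\delta$ and $\nu_j(Q_1)\leq Mr_j^s$, then there is a starting pair $(Q_2,j+t)$ with $\|Q_2-Q_1\|\leq r_j$.
\end{lemma}

\begin{proof}
Put $i=j+t$ and $J=B(Q_1,r_j)$. Fix $\sigma$, and consider the non-zero $S\in\Sy_\Z$ such that $\|S\|_{i,Q^\sigma}\leq c_0$ for some $Q\in J$. By Lemma \ref{slab}(2), each of them satisfies
\begin{equation}\label{near}
|\langle Q_1^\sigma,S\rangle|\leq C\|S\|r_j+2^{-(n-1)i},
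\end{equation}
and excludes a proportion $\ll c_02^{-(n-1)i}/(\|S\|r_j)$ of $J$.

First take those with $2^{b-1}\leq\|S\|<2^b$, where $b$ is an integer with $2^{b-j}\geq\delta^{-n}$. Necessarily $b\leq i$. They lie in the body
$$\{\|S\|\leq2^b,\ |\langle Q_1^\sigma,S\rangle|\leq C2^br_j\},$$
which contains $\{\|S\|_{j,Q_1^\sigma}\leq2^{b-j}\}$. By Lemma \ref{norms}(3) there are $\ll2^{nb}r_j$ of them. Together they exclude a proportion $\ll c_02^{-(n-1)(i-b)}$ of $J$. The sum over $b$ and $\sigma$ is $\ll c_0$, with a constant independent of $\delta$. We fix $c_0$ so that this sum is at most $1/2$.

The remaining $S$ satisfy $\|S\|_{j,Q_1^\sigma}\ll\delta^{-n}$, so their number is $\ll_\delta1$. By \eqref{near},
$$\delta\leq\|S\|_{j,Q_1^\sigma}\leq C2^{-j}\|S\|+2^{-(n-1)t},$$
so $\|S\|\gg\delta2^j$ when $t$ is large. Hence they exclude a proportion $\ll_\delta2^{-(n-1)t}$.

Finally, by \eqref{fubini}, the proportion of $J$ on which $\nu_i\geq r_{i+\ell}^s$ is $\ll M2^{n\ell s}2^{-nt(n-s)}$.

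For large $t$, the two strict inequalities in the definition of a starting pair thus hold on a subset of $J$ of positive measure. This subset is relatively open, so it contains a rational matrix $Q_2$. One has $B(Q_2,r_{i-1})\subset B(Q_1,r_{j-1})\subset\U$.
\end{proof}

\subsubsection*{Step 2: moving in an affine subspace}

From a starting pair, one can remain regular for a long time inside a subspace $Q_0+V_K$.

\begin{lemma}\label{plane}
If $\ell$ is large enough, the following holds for every starting pair $(Q_0,i_0)$. For every large enough integer $i_1$, with $D=2^{5i_1/3}$, there are a subspace $K$ satisfying item (i) of Proposition \ref{planes} and an $i_1$-regular form $Q_1\in Q_0+V_K$ such that:
\begin{itemize}
\item $\|Q_1-Q_0\|\leq\sqrt p\,r_{i_0}$;
\item for each $i_0\leq i\leq i_1$, the form $Q_1$ is within distance $\sqrt p\,r_i$ of an $i$-regular form.
\end{itemize}
\end{lemma}

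\begin{proof}
Let $K=K(g)$, where $g\in\Omega$ will be chosen below. Let $I\subset Q_0+V_K$ be a cube of side $r_{i_0}$ centred at $Q_0$. For $i\geq i_0$, divide $I$ into cubes of side $r_i$, said to be of generation $i$.

Put $F_{i_0}=I$. For $i>i_0$, let $F_i$ be the union of the cubes of generation $i$ which lie in $F_{i-1}$ and contain an $i$-regular form. Let $\mu_i$ be the proportion of $I$ occupied by $F_i$. It suffices to prove that $\mu_{i_1}>0$, since one may then take for $Q_1$ an $i_1$-regular point of $F_{i_1}$.

Let $i_0<i\leq i_1$. No point of $F_{i-1}\setminus F_i$ is $i$-regular. For a given $\sigma$, say that a non-zero $S\in\Sy_\Z$ \emph{removes} $Q$ at time $i$ if
$$\|S\|<c2^i\qquad\text{and}\qquad|\langle Q^\sigma,S\rangle|<c2^{-(n-1)i}.$$
Call $S$ \emph{flat} if $h_\sigma(S)<2^{i_0}$. A point which is not $i$-regular either satisfies $\nu_i>r_i^s$, or is removed by some $S$, flat or not. We estimate these three contributions.

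\medskip
\noindent\textbf{Case 1: points where $\nu_i>r_i^s$.} If $i\leq i_0+\ell$ there are none, because $\nu_i\leq\nu_{i_0}(Q_0)$ on $I$. Otherwise, apply \eqref{fubini} to each cube of $F_{i-\ell}$ and to one of its $(i-\ell)$-regular points. The points of $F_{i-1}$ where $\nu_i>r_i^s$ occupy a proportion of $I$ which is
\begin{equation}\label{case1}
\ll2^{-n\ell(p-s)}\mu_{i-\ell}.
\end{equation}

\medskip
\noindent\textbf{Case 2: matrices which are not flat.} Consider those with $2^{b-1}\leq h_\sigma(S)<2^b$, where $b>i_0$ is an integer. If one of them removes a point at time $i$, then $2^b\leq2c2^i$, so $b<i$.

Put $j=\max(i_0,b-\ell)$, and let $J$ be a cube of generation $j$ of $F_j$. Let $Q'$ be a $j$-regular point of $J$, with $Q'=Q_0$ if $j=i_0$. By Lemma \ref{slab}(1), every such $S$ which removes a point of $J$ lies in
$$\mathcal C=\big\{S:\ \|S\|\leq2c2^i,\ \ h_\sigma(S)\leq2^b,\ \ |\langle Q'^\sigma,S\rangle|\leq C2^br_j\big\}.$$
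The elements of $V_{K_\sigma}$ are singular, so $Q'^\sigma$ is at distance $\gg1$ from $V_{K_\sigma}$. Therefore
$$\vol(\mathcal C)\ll(c2^i)^{n-p-1}\,2^{bp}\,2^br_j .$$
The body $\mathcal C$ contains $\{\|S\|_{j,Q'^\sigma}\leq2^{b-j}\}$. Either $2^{b-j}=c^{-n}$ and $\delta_j(Q')\geq c$, or $j=i_0$ and $\delta_j(Q')>c_0$. In both cases Lemma \ref{norms}(3) gives $\#(\mathcal C\cap\Sy_\Z)\ll\vol(\mathcal C)$, with a constant independent of $c$.

Each of these $S$ removes a proportion $\ll c2^{-(n-1)i}/(2^br_j)$ of $J$. Together they remove a proportion $\ll c^{n-p}2^{-p(i-b)}$. Summing over $J$, $b$ and $\sigma$, the points of $F_{i-1}$ removed in this way occupy a proportion of $I$ which is
\begin{equation}\label{case2}
\ll c\sum_{i_0<b<i}2^{-p(i-b)}\mu_{\max(i_0,b-\ell)} .
\end{equation}

\medskip
\noindent\textbf{Case 3: flat matrices.} Put $L_i=2^{i-i_0}$. We choose $g$ in such a way that, for all $i_0<i\leq i_1$, the flat matrices remove at time $i$ a proportion of $I$ which is
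\begin{equation}\label{case3}
\ll c^{1/2}L_i^{-1/2}.
\end{equation}
By Lemma \ref{slab}(1), a single $S$ removes a proportion
\begin{equation}\label{single}
\ll\min\Big(1,\frac{c\,L_i^{1-n}\,2^{i_0}}{h_\sigma(S)}\Big).
\end{equation}

We begin with the large values of $i$. Suppose that $K$ satisfies item (ii) of Proposition \ref{planes}. Recall that $2^i\leq D^{3/5}$ and that $Q_0$ is rational. By \eqref{dual}, when $i_1$ is large, distinct $S\in\Sy_\Z$ with $\|S\|\leq2^i$ have projections $\pi_{K_\sigma}(S)$ at mutual distance $\gg_{Q_0}2^{-Ai}$. These projections lie in a space of dimension $p$, and one of them is $0$. Hence
$$\sum_{S\text{ flat},\ 0<\|S\|\leq2^i}\frac1{h_\sigma(S)}\ll_{Q_0,i_0}2^{Api}\leq2^{(n-2)i},$$
because $Ap=n+1-p$ and $p\geq3$. By \eqref{single}, the flat matrices remove a proportion $\ll_{Q_0,i_0}2^{-i}$. So \eqref{case3} holds for $i>i_*$, where $i_*$ depends on $Q_0$, $i_0$ and $c$, but not on $g$ or $i_1$.

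The indices $i\leq i_*$ are treated by averaging over $g$. If a flat $S$ removes a point of $I$ at time $i$, then
$$|\langle Q_0^\sigma,S\rangle|\leq Ch_\sigma(S)r_{i_0}+c2^{-(n-1)i_0}.$$
It follows that $c_0<\|S\|_{i_0,Q_0^\sigma}\leq C2^{-i_0}\|S\|+c$. So $S$ belongs to the set
$$\Sigma_{i,\sigma}=\big\{S\in\Sy_\Z:\ C^{-1}2^{i_0}\leq\|S\|\leq2^i,\ \ |\langle Q_0^\sigma,S\rangle|\leq C2^{-(n-1)i_0}\big\},$$
which does not depend on $g$. By Lemma \ref{norms}(3), it has $\ll y^{n-1}$ elements with $\|S\|\leq y2^{i_0}$, for every $y\geq1$.

Let $f_i(g)$ be the sum of the right-hand side of \eqref{single} over $\sigma$ and $S\in\Sigma_{i,\sigma}$. It is a continuous function of $g$. Lemma \ref{slab}(3) gives, with $y$ running over the powers of $2$,
$$\int_\Omega f_i\,d\mathbb P\ll\sum_{1\leq y\leq L_i}y^{n-1}\Big(\frac{cL_i^{1-n}}y\Big)^{1-\frac1{4n}}\ll c^{1/2}L_i^{-3/4}.$$
By Markov's inequality, for a suitable $C$ the open set
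$$\Omega'=\Big\{g\in\Omega:\ \sum_{i_0<i\leq i_*}L_i^{1/2}f_i(g)<Cc^{1/2}\Big\}$$
has measure at least $1/2$. It does not depend on $i_1$. We take the element $g\in\Omega'$ given by Proposition \ref{planes}. Then \eqref{case3} holds for all $i_0<i\leq i_1$.

\medskip
It remains to combine the three cases. We claim that $\mu_i\geq(1-1/\ell)\mu_{i-1}$ for $i_0<i\leq i_1$. Assume this for all smaller indices. Then
$$\mu_j\leq(1-1/\ell)^{-(i-j)}\mu_{i-1}\qquad(i_0\leq j<i).$$
For $\ell\geq4$ one has $(1-1/\ell)^{-1}\leq\sqrt2$ and $(1-1/\ell)^{-\ell}\leq4$. In particular $L_i^{-1/2}\leq\mu_{i-1}$, since $\mu_{i_0}=1$. Adding \eqref{case1}, \eqref{case2} and \eqref{case3}, we get
$$\mu_{i-1}-\mu_i\ll\big(2^{-n\ell(p-s)}+c^{1/2}\big)\mu_{i-1}.$$
The factor in parentheses decays exponentially with $\ell$. We fix $\ell$, in terms of $d$, $\U$ and $s$ only, so that this gives $\mu_{i-1}-\mu_i\leq\mu_{i-1}/\ell$. The claim follows, and so $\mu_{i_1}>0$.
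\end{proof}

\subsubsection*{Iteration and conclusion}

Apply Lemma \ref{reset} to the centre of $\U$, with $j$ large and suitable $\delta$ and $M$. This gives a first starting pair $(Q^{(1)},j_1)$. Let $t$ be the integer of Lemma \ref{reset} for $\delta=c$ and $M=1$.

Suppose that the starting pair $(Q^{(k)},j_k)$ has been constructed, and let $q_k$ be a common denominator of the entries of $Q^{(k)}$. Choose $j_k'>j_k$ so large that Lemma \ref{plane} applies with $i_0=j_k$ and $i_1=j_k'$, and that $D_k=2^{5j_k'/3}$ is at least $q_k^{20}$. The lemma provides a subspace $K^{(k)}$ and a $j_k'$-regular form
$$\widetilde Q^{(k)}\in Q^{(k)}+V_{K^{(k)}} .$$
One has $B(\widetilde Q^{(k)},r_{j_k'-1})\subset B(Q^{(k)},r_{j_k-1})\subset\U$. So Lemma \ref{reset}, applied to $\widetilde Q^{(k)}$, gives a starting pair $(Q^{(k+1)},j_{k+1})$ with $j_{k+1}=j_k'+t$.

The forms $Q^{(k)}$ converge to some $Q\in\U$, and
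\begin{equation}\label{limit}
\|Q-\widetilde Q^{(k)}\|\leq r_{j_k'}+\sqrt p\sum_{i>j_k'}r_i\leq2r_{j_k'}=2D_k^{-3n/5}.
\end{equation}
By Lemma \ref{cluster}, $Q$ is clustered at infinitely many $N$.

Let $j_k\leq i\leq j_k'$. By \eqref{limit} and Lemma \ref{plane}, $Q$ is within distance $(\sqrt p+2)r_i$ of an $i$-regular form. Since $(\sqrt p+3)r_i\leq r_{i-1}$, this and Lemma \ref{norms}(1) give
$$\delta_i(Q)\gg c\qquad\text{and}\qquad\nu(B(Q,r_i))\leq r_i^s .$$
The other indices $i\geq j_1$ form blocks of length less than $t$. Consequently
$$\inf_i\delta_i(Q)>0\qquad\text{and}\qquad\limsup_{r\to0}\frac{\nu(B(Q,r))}{r^s}<+\infty .$$
By Lemma \ref{norms}(2), the first inequality shows that $Q\in\mathcal E\cap O$. The second one then contradicts \eqref{dens}. So \eqref{null} is false for every $0<s<p$, and Theorem \ref{main} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $Q$ be clustered at $N$, with $N^{-\beta}\leq a$. Assign each of $\xi_1,\dots,\xi_N$ to one interval of Definition \ref{defcl} containing it. If $\xi_{j+1}-\xi_j>a$, then $j$ is the last index assigned to its interval. Hence
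$$P_N(a)\geq1-N^{-1}-N^{-\beta}.$$
By the Cauchy--Schwarz inequality, at least $(N^{1+\beta}-N)/2$ pairs $j<k$ are assigned to a common interval. Hence $C_N(a)\geq(N^\beta-1)/2$. \qed

\section{Proof of Proposition \ref{planes}}\label{secplanes}

In this section, implied constants depend only on $d$. Let $\mathcal X$ be the unit ball of the space of real $4\times m$ matrices, with normalised Lebesgue measure $|\cdot|$. Put
$$a_D=\begin{pmatrix}DI_4&0\\0&D^{-4/m}I_m\end{pmatrix},\qquad u_X=\begin{pmatrix}I_4&X\\0&I_m\end{pmatrix}.$$
Invertible matrices act on $\Sy$ by $g\cdot S=gSg^T$, and hence on its exterior powers.

\subsection{Two results on the space of lattices}

The first is the equidistribution of expanding horospheres.

\begin{theorem}[see \cite{KM96}]\label{equi}
As $D\to\infty$, the image of the normalised Lebesgue measure on $\mathcal X$ under $X\mapsto a_Du_X\SL_d(\Z)$ converges weakly to the invariant probability measure on $\SL_d(\R)/\SL_d(\Z)$.
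\end{theorem}

The second is the polynomial case of quantitative nondivergence, written for the lattice $\Sy_\Z$.

\begin{theorem}[{\cite[Theorem 5.2]{KM98}}]\label{nondiv}
There is $\alpha=\alpha(d)>0$ with the following property. Let $X\mapsto\Phi(X)\in\mathrm{GL}(\Sy)$ be a polynomial map of degree at most $2$ on the space of $4\times m$ matrices, and let $\rho_0>0$. Assume that every non-zero subgroup $\Delta\subset\Sy_\Z$ satisfies
$$\sup_{X\in\mathcal X}\operatorname{covol}(\Phi(X)\Delta)\geq\rho_0,$$
the covolume being taken in the linear span. Then, for every $\varepsilon>0$,
$$\big|\{X\in\mathcal X:\ \Phi(X)\Sy_\Z\text{ has a non-zero vector of norm}<\varepsilon\}\big|\ll_{\rho_0}\varepsilon^\alpha .$$
\end{theorem}

\subsection{A lower bound for covolumes}

Write $\Sy=\Sy_1\oplus\Sy_2\oplus\Sy_3$, the three summands corresponding to the upper left $4\times4$ block, the off-diagonal blocks and the lower right block. They are orthogonal, of dimensions $10$, $4m$ and $p$.

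\begin{lemma}\label{covol}
Let $T$ act on $\Sy_1,\Sy_2,\Sy_3$ by positive scalars $t_1,t_2,t_3$. Assume that $\det T=1$ and $t_1\geq1\geq t_3$. Then, for every $1\leq e\leq n$ and every decomposable $w\in\bigwedge^e\Sy$,
$$\sup_{X\in\mathcal X}\|T(u_X\cdot w)\|\gg\|w\| .$$
\end{lemma}

\begin{proof}
For a subspace $W\subset\Sy$ represented by a decomposable vector $w$, put
$$\omega(W)=\lim_{\tau\to\infty}\frac1\tau\log\|T^\tau w\|,\qquad\varphi(W)=\max_X\omega(u_X\cdot W),$$
with $\omega(\{0\})=0$. Thus $e^{\omega(W)}$ is the largest eigenvalue of $T$ along which $w$ has a non-zero component. Both functions take finitely many values. The maximum, which is over all $4\times m$ matrices, is attained on a non-empty Zariski open set.

Decomposable vectors satisfy
$$\|v_0\|\,\|v_0\wedge v_1\wedge v_2\|\leq\|v_0\wedge v_1\|\,\|v_0\wedge v_2\| .$$
This gives $\omega(W\cap W')+\omega(W+W')\leq\omega(W)+\omega(W')$. Taking one $X$ which is generic for these four subspaces, we get the same inequality for $\varphi$. So the sum of two minimisers of $\varphi$ is a minimiser, and there is a largest minimiser $W_*$.

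The function $\varphi$ is invariant under the group of the $u_X$. It is also invariant under the block diagonal group $\mathrm{GL}_4(\R)\times\mathrm{GL}_m(\R)$, which commutes with $T$ and normalises the former group. Hence $W_*$ is invariant under both groups. The $\Sy_k$ are irreducible and pairwise non-isomorphic under the block diagonal group, so $W_*$ is a sum of some of them. Invariance under the $u_X$ leaves only
$$\{0\},\qquad\Sy_1,\qquad\Sy_1\oplus\Sy_2,\qquad\Sy .$$
On these subspaces $\varphi$ takes the values $0$, $10\log t_1$, $-p\log t_3$ and $0$. Therefore $\varphi\geq0$ everywhere.

Let $\Pi$ be the orthogonal projection of $\bigwedge^e\Sy$ onto the sum of the eigenspaces of $T$ with eigenvalue at least $1$. We have shown that $\sup_{X\in\mathcal X}\|\Pi(u_X\cdot w)\|>0$ for every decomposable unit vector $w$. By compactness, this supremum is bounded below by a positive constant depending on $\Pi$. The range of $\Pi$ is a sum of spaces $\bigwedge^{e_1}\Sy_1\wedge\bigwedge^{e_2}\Sy_2\wedge\bigwedge^{e_3}\Sy_3$, so only finitely many $\Pi$ occur as $T$ varies. Since $\|Tv\|\geq\|\Pi v\|$ for all $v$, the lemma follows.
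\end{proof}

\subsection{End of the proof}

Let $\eta>0$ be the measure of the image of $\Omega$ in $\SL_d(\R)/\SL_d(\Z)$. Let $\mathcal X_D$ be the set of $X\in\mathcal X$ for which one can write
$$a_Du_X=g\gamma,\qquad g\in\Omega',\quad\gamma\in\SL_d(\Z).$$
By Theorem \ref{equi}, $|\mathcal X_D|\geq\eta/3$ for large $D$. For $X\in\mathcal X_D$, the first four columns of $\gamma=g^{-1}a_Du_X$ are those of $Dg^{-1}$. They are independent integer vectors of $K(g)$, of length $\ll D$. This gives item (i).

We turn to item (ii). Let $H$ be a power of $2$ with $1\leq H\leq2D^{5/8}$, and put $Y=H^{1+1/n}$. Since $\frac58\cdot\frac{22}{21}<\frac23$, one has $Y\leq D^{2/3}$ for large $D$. Let $\Psi$ act on $\Sy_1\oplus\Sy_2$ by the scalar $Y^{-1}$, and on $\Sy_3$ by the scalar $Y^{n/p-1}$. The map $T(S)=\Psi(a_D\cdot S)$ has determinant $1$, and acts on the three summands by
$$t_1=\frac{D^2}Y,\qquad t_2=\frac{D^{1-4/m}}Y,\qquad t_3=D^{-8/m}\,Y^{n/p-1}.$$
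Clearly $t_1\geq1$. Since $n-p=4d-6$, the inequality $t_3\leq1$ amounts to
$$Y\leq D^{\frac{2(d-3)}{2d-3}},$$
and this exponent is at least $2/3$ because $d\geq6$. Non-zero subgroups of $\Sy_\Z$ have covolume at least $1$. So Lemma \ref{covol} shows that Theorem \ref{nondiv} applies to $\Phi(X)S=T(u_X\cdot S)$, with $\rho_0$ depending only on $d$.

Call $X\in\mathcal X_D$ \emph{$H$-bad} if some non-zero $S\in\Sy_\Z$ satisfies $\|S\|\leq H$ and $\|\pi_{K(g)}(S)\|\leq H^{-A}$. Since $\gamma\cdot\Sy_\Z=\Sy_\Z$, one has $\Phi(X)\Sy_\Z=\Psi(g\cdot\Sy_\Z)$. For an $H$-bad $X$, this lattice contains by \eqref{block} a non-zero vector of norm
$$\|\Psi(g\cdot S)\|\ll HY^{-1}+H^{-A}Y^{n/p-1}=2H^{-1/n}.$$
The $H$-bad matrices $X$ therefore have measure $\ll H^{-\alpha/n}$.

Choose a power $H_0=H_0(d)$ of $2$ such that these bounds add up to less than $\eta/3$ over the powers $H\geq H_0$ of $2$. Then some $X\in\mathcal X_D$ is not $H$-bad for any $H_0\leq H\leq2D^{5/8}$. Take the corresponding $g$. Given $S\in\Sy_\Z$ with $0<\|S\|\leq D^{5/8}$, let $H$ be the least power of $2$ with $H\geq\max(\|S\|,H_0)$. Then
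$$\|\pi_{K(g)}(S)\|>H^{-A}\geq(2H_0)^{-A}\|S\|^{-A}.$$
This gives item (ii), with $\rho$ depending only on $d$. \qed

\end{document}
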